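# Bondy's theorem for hypergraphs: the asymptotically sharp edge and degree thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailey, Li and Luo asked how dense a Hamiltonian $r$-uniform hypergraph can be without being Berge pancyclic, measured either by edges or by minimum degree. We answer both versions asymptotically for every fixed $r\ge3$. The edge threshold is $(2^{-r}+o(1))\binom nr$, and the degree threshold is $(8^{1-r}+o(1))\binom n{r-1}$. We also prove a clique version of Bondy's theorem for graphs.

## 1. Introduction

A *Berge cycle* of length $\ell$ consists of distinct vertices $v_1,\dots,v_\ell$ and distinct hyperedges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$, indices modulo $\ell$. An $n$-vertex $r$-uniform hypergraph ($r$-graph) is *Hamiltonian* if it has a Berge cycle of length $n$. It is *pancyclic* if it has Berge cycles of all lengths $2,\dots,n$. For graphs the required lengths are $3,\dots,n$.

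Bondy [3] proved that a Hamiltonian graph with more than $n^2/4$ edges is pancyclic. Bailey, Li and Luo [1] proved that, for fixed $r\ge 3$ and large $n$, minimum degree
$$\binom{\lfloor (n-1)/2\rfloor}{r-1}+1=(2^{1-r}+o(1))\binom n{r-1}$$
forces pancyclicity. This is also the threshold for Hamiltonicity [6], and their bound is sharp only because the extremal examples are not Hamiltonian. They therefore asked for the analogue of Bondy's theorem itself:

> How dense can an $r$-uniform hamiltonian hypergraph be if it is not pancyclic? This question can be phrased either in terms of the number of edges or the minimum degree.

Later work of Bailey, Hollars, Li and Luo [2] and of Shin [8] treats $r\ge n/2-O(1)$. For fixed $r$, the best previous upper bounds I know are the degree bound above and edge density $2^{-r/2}+o(1)$. The latter follows from the matching argument of [1], Bondy's theorem and the Kruskal–Katona theorem. The Hamiltonian non-pancyclic examples in [1] have $O(n)$ edges and bounded degrees.

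We determine both thresholds. Throughout, $r\ge3$ is fixed and $n\to\infty$.

**Theorem 1.** The maximum number of edges in a Hamiltonian, non-pancyclic $n$-vertex $r$-graph is $(2^{-r}+o(1))\binom nr$.

**Theorem 2.** The largest minimum degree of a Hamiltonian, non-pancyclic $n$-vertex $r$-graph is $(8^{1-r}+o(1))\binom n{r-1}$. Moreover, for every fixed $\varepsilon>0$ and large $n$, a Hamiltonian $r$-graph with minimum degree at least $\varepsilon n^{r-1}$ has Berge cycles of all lengths from $2$ to $(1-\varepsilon)n$.

So once Hamiltonicity is known, the $n/2$ in the theorem of [1] can be replaced by $(1/8+o(1))n$, and the constant $1/8$ is optimal. The upper bound in Theorem 1 comes from a new theorem on graphs.

**Theorem 3.** The maximum number of copies of $K_r$ in a Hamiltonian, non-pancyclic $n$-vertex graph is $(2^{-r}+o(1))\binom nr$.

The main difficulty is to shorten a Hamilton cycle by exactly one vertex. We sample short arcs of the cycle to obtain a model of bounded size, and study the strong components of its digraph of alternating walks.

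Several ingredients come from earlier work. We use Pósa rotations, the reservoir method of Rödl, Ruciński and Szemerédi, and the matching argument of [1]. Bucić, Jahn, Pokrovskiy and Sudakov [4] used blow-ups of alternating cycles to modify Hamilton cycles. The counting obstruction in Section 2 is of the kind used for graphs by Zhan [9].

## 2. Lower bounds

**Graphs.** Take a cycle on $\mathbb Z_n$ and add a clique on $\{0\le j\le n-3: j\equiv0,1\pmod4\}$. Every vertex has a neighbour of degree two, so there is no $(n-1)$-cycle. This gives the lower bound in Theorem 3.

**Hypergraphs.** Let $m\ge r-1$ and $n\ge8m+2$. Take $m$ *hubs* of colour $A$ and $m$ hubs of colour $B$. Arrange the remaining vertices in $2m$ paths, called *strands*, coloured as follows:

- $m-1$ strands $ABA$, and $m-1$ strands $BAB$;
- one strand $ABAB$;
- one strand $s_1\dots s_k$, where $k=n-8m+2\ge4$, whose colouring begins with $AB$ and ends with $AB$.

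Let $Q=\{s_j:3\le j\le k-2,\ j\equiv0,1\pmod 4\}$. The hyperedges are of three types:

1. Any strand vertex together with any $r-1$ hubs of its colour.
2. For each strand edge, one hyperedge consisting of that edge and $r-2$ hubs of one colour. If the edge contains an end of its strand, use the colour of its other vertex.
3. All $r$-subsets of $Q$.

This hypergraph is Hamiltonian: join the $A$-hubs by the $ABA$ strands, join the $B$-hubs by the $BAB$ strands, and close up with the other two strands.

Suppose a Berge cycle omits exactly one vertex $x$. Let $\Gamma$ be the graph formed by the strands and a clique on $Q$. Consecutive non-hubs on the cycle are adjacent in $\Gamma$, and the cycle meets all $2m$ components of $\Gamma$. Hence it uses all $2m$ hubs and traverses each component, minus $x$, as one path.

The vertex $x$ must be an end of a strand. Otherwise $x$ has a strand-neighbour outside $Q$, and in $\Gamma-x$ this neighbour is isolated or is a third vertex of degree one in that strand.

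Let $x'$ be the strand-neighbour of $x$. The ends of our $2m$ paths are $x'$ and the strand ends other than $x$. Each uses its remaining strand edge, and so the corresponding type 2 hyperedge, inside its path. Each is therefore joined to a hub of its own colour. But one colour occurs on $2m+1$ of these ends, and $m$ hubs accept only $2m$. So there is no Berge $(n-1)$-cycle.

Taking $m=r-1$ gives $\binom{n/2-O(1)}r$ hyperedges. Taking $m=\lfloor(n-2)/8\rfloor$ gives minimum degree at least $\binom m{r-1}$. These are the lower bounds in Theorems 1 and 2.

## 3. Lengths up to $(1-\eta)n$

**Lemma 4.** Let $G$ be Hamiltonian. Let $V_1,\dots,V_k$, with $1\le k=O(1)$, be disjoint sets, each inducing an $\Omega(n)$-connected graph with $\Omega(n^3)$ triangles. Put $S=\bigcup V_j$. For fixed $\eta>0$ and large $n$, $G$ has cycles of all lengths in
$$[\eta n,\ |V_1|-\eta n]\ \cup\ [n-|S|+\eta n,\ (1-\eta)n].$$

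*Proof.* Cut a Hamilton cycle into $O(\sqrt n)$ arcs of at most $\sqrt n$ vertices. In each arc, take the subarc from the first vertex of $S$ to the last vertex of the same $V_j$, and repeat on what follows it. This gives $O(\sqrt n)$ disjoint *blocks* covering $S$, each with both ends in one $V_j$. Select blocks independently with probability $\eta/4$, and let $Z$ be the union of the interiors of the selected blocks.

By Menger's theorem, any two vertices of $V_j$ are joined in $G[V_j]$ by $\Omega(n)$ internally disjoint paths of bounded length whose interiors avoid all block ends. Also, $G[V_j]$ has $\Omega(n)$ disjoint triangles avoiding all block ends. Each such path interior or triangle lies in $Z$ with probability $\Omega(1)$, and one block affects $O(\sqrt n)$ members of each family.

By McDiarmid's inequality, each family keeps $\Omega(n)$ members in $Z$ with probability $1-e^{-\Omega(\sqrt n)}$. Using also Markov's inequality, fix a choice for which this holds for all the families and $|Z|\le\eta n/2$. We can now greedily connect any $O(\sqrt n)$ pairs, each inside some $V_j$, by internally disjoint paths of bounded length through $Z$. Their interiors can avoid any prescribed $O(\sqrt n)$ vertices.

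For the second range, choose such a bypass for every block with nonempty interior. Route the bypass of one selected block through $\lceil2\sqrt n\rceil$ disjoint triangles in $Z$, using one edge of each and reserving the third vertices. Replacing all selected blocks by their bypasses gives a cycle of length at least $(1-\eta/2)n$. Now replace the other blocks one at a time. Each step changes the length by at most $2\sqrt n$, and the final length is at most $n-|S|+O(\sqrt n)$. The reserved triangle vertices supply all lengths in between.

For the first range, apply the construction with $S=V_1$. Connect the triangles and then the unselected blocks into one path, and close each initial sequence of blocks by one further connection. The resulting lengths run from $O(\sqrt n)$ to at least $|V_1|-\eta n$, in steps of at most $2\sqrt n$. The triangles again fill the gaps. ∎

**Proposition 5.** Fix $\varepsilon,\eta>0$. Suppose $G$ is Hamiltonian and either

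- (a) $G$ has at least $(1/8+\varepsilon)n^3/6$ triangles, or
- (b) all but $o(n)$ vertices lie in at least $\varepsilon n^2$ triangles.

For large $n$, $G$ has cycles of all lengths from $3$ to $(1-\eta)n$.

*Proof.* There are at least $cn^3$ triangles, where $c=c(\varepsilon)>0$. Repeatedly deleting edges in fewer than $cn$ triangles leaves a nonempty graph. In it we greedily find the square of a path on at least $cn$ vertices. This gives all lengths from $3$ to $cn$.

Fix a small $\delta>0$. Starting from $V(G)$, repeatedly split a part into nonempty sets $X,Y$ whenever $e(X,Y)\le\delta|X||Y|$. At most $\delta n^2/2$ edges join different final parts. If $T$ separates a final part $V'$, and $X$ is a smallest component of $G[V'\setminus T]$, then $|X||T|>\delta|X||V'|/2$. So $|T|>\delta|V'|/2$.

Discard parts with fewer than $\delta n$ vertices or fewer than $\delta^2n^3$ triangles. The remaining parts $V_1,\dots,V_k$, with $V_1$ largest, satisfy Lemma 4 and contain all but $2\delta n^3$ triangles. Put $a=|V_1|/n$ and $s=|S|/n$.

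In case (a), since $a\le s$,
$$\left(\frac{a+s}2\right)^3\ge a^2s\ge\frac18+\varepsilon-12\delta .$$
So $a$ exceeds $1-s$ by a positive constant. In case (b), $1-s\le6\delta/\varepsilon+o(1)<c/2$. In both cases Lemma 4, with a sufficiently small $\eta$, supplies all remaining lengths. ∎

## 4. Finite models and rotations

Let $C$ be the cycle on $\mathbb Z_n$, and let $G$ be a graph on the same vertices. Fix large constants $T$ and $M$, with $M$ much larger than $T$.

A tuple $(s_1,\dots,s_M)\in\mathbb Z_n^M$ defines a *model* on $[M]\times[T]$ as follows.

- Each set $\{j\}\times[T]$ is a *window*.
- Consecutive vertices of a window are joined by *track edges*. We write $v\pm1,v\pm2$ for shifts inside a window, and measure distance along the track. A vertex is *interior* if it has two track-neighbours.
- Vertices $(j,x)$ and $(k,y)$ are joined by a *chord* if $j\ne k$ and $s_j+x$, $s_k+y$ are adjacent in $G$.

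In a model, the words "adjacent", "neighbour" and "triangle", and the symbols $\sim$ and $N(\cdot)$, refer to chords.

A *blow-up* of the model assigns to each window $t$ arcs of $C$, called *stretches*, where $t\to\infty$. All stretches are disjoint. Each contains in its interior three disjoint copies of its window, oriented along $C$. Whenever $x\sim y$, every copy of $x$ is adjacent in $G$ to every copy of $y$.

**Lemma 6.** Suppose $\Omega(n^M)$ tuples are given, each carrying a label from a bounded set. Then the model of one of them has a blow-up. Moreover, every choice of one copy of each window gives one of these tuples, always with the same model and label.

*Proof.* Some model and label occur $\Omega(n^M)$ times. By Erdős's theorem [5], a subset of $[n]^M$ of positive density contains a product $S_1\times\dots\times S_M$ with all $|S_j|=q\to\infty$.

Sweep around $C$. Stop as soon as some set not yet served has $\lfloor q/M\rfloor$ points since the last stop, and assign that arc to it. This serves every set. Thin out the points in each arc so that the windows are disjoint and well spaced, and group them in threes. ∎

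The *alternating digraph* $D$ has two *states* $v^o,v^i$ for each model vertex $v$, called its out-state and in-state. Its arcs are
$$u^o\to v^i\quad(u\sim v),\qquad\qquad v^i\to(v\pm1)^o .$$
Interchanging $o$ and $i$ reverses all arcs; we call this *mirroring*.

A vertex or track edge is *recurrent* if it is used by a directed cycle of $D$. A directed walk is *good* if every track edge it uses has a recurrent end. In particular, walks inside a strong component are good.

Fix a blow-up. A graph is *near $C$* if it differs from $C$ in $O(1)$ edges. Such a graph contains all but $O(1)$ stretches intact. Each operation below takes $O(1)$ fresh intact stretches. We may therefore perform any bounded number of operations while protecting any bounded set of stretches. The operations add only edges of $G$.

**Lemma 7 (merging).** Let $P$ be a path and $Q$ a disjoint cycle, with $P\cup Q$ near $C$. If both contain a copy of the same recurrent track edge, then there is a path near $C$ on $V(P)\cup V(Q)$ with the same ends as $P$.

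*Proof.* Close $P$ by a temporary edge. Take a directed cycle of $D$ with track edges $x_jy_j$ and chords $y_jx_{j+1}$, where $j=1,\dots,k$ cyclically and $x_1y_1$ is the given edge. Delete its two given copies. For each $j\ge2$, delete two copies of $x_jy_j$ in a fresh stretch.

For every $j$, join the two exposed copies of $y_j$ to the two exposed copies of $x_{j+1}$ by one of the two perfect matchings. The result is 2-regular. Choose the matchings to minimise its number of cycles. Then the two edges of each matching lie on one cycle, since otherwise switching that matching would merge two cycles.

For $j\ge2$, the arc between the two deleted copies of $x_jy_j$ connects matchings $j-1$ and $j$. So all new edges lie on one cycle. Every cycle contains a new edge, so there is only one cycle. Remove the temporary edge. ∎

**Lemma 8 (rotation).** Let $P$ be a path near $C$ with ends $p,q$, where $p$ is adjacent to all copies of a model vertex $y$.

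- (a) If $y$ is interior, there is a path near $C$ on $V(P)$ from $q$ to a copy of $y'$ for some $y'\in\{y-1,y+1\}$.
- (b) If the window of $y$ contains a recurrent track edge, there is such a path for any prescribed track-neighbour $y'$ of $y$.

In the window copy containing the new end, all track edges other than $yy'$ remain in the path.

*Proof.* In the middle copy of a fresh stretch, add $py$ and delete $yy'$. If $y'$ lies between $y$ and $p$ on $P$, we obtain the required path. This proves (a).

Otherwise we obtain a path from $q$ to $y'$ and a disjoint cycle. One contains the first window copy of the stretch, and the other contains the third. Lemma 7 now proves (b). ∎

Consider two properties of a model:

- **(P1)** There are no $u,v$ with $u\sim v$ and $u+2\sim v+1$.
- **(P2)** There is no good walk from a state $z^o$ to $(z\pm2)^i$.

**Lemma 9.** If (P1) fails, then $C\cup G$ has an $(n-1)$-cycle. If (P2) fails, then every cycle near $C$ can be shortened by exactly one vertex while remaining near $C$.

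*Proof.* If (P1) fails, take copies of the two windows and use the cycle
$$u,\ v,\ v-1,\dots,u+2,\ v+1,\ v+2,\dots,u.$$
If (P2) fails, delete the vertex between $z$ and $z\pm2$ in an intact copy. Starting at the end $z$, follow the good walk using Lemma 8(b). Its last chord closes the cycle. ∎

## 5. Triangles force an $(n-1)$-cycle

The definitions of $D$, (P1) and (P2) also make sense when the track is a cycle.

**Proposition 10.** Suppose the track is the cycle $\mathbb Z_N$, with $N\ge10$, and the chords satisfy (P1) and (P2). Then the number $\tau$ of ordered triangles is at most $N^3/8$.

*Proof.* A *triple* will mean an ordered triple $(e,f,g)$ of track edges. It *contains* the ordered triangles in $e\times f\times g$. There are $N^3$ triples, and each ordered triangle lies in eight. We must show that a triple contains at most one triangle on average.

### Step 1. A potential

Number the strong components of $D$ so that the number $\iota$ never decreases along an arc. Put
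$$\varphi(v)=2^{\iota(v^i)}-2^{\iota(v^o)}.$$
Then
$$\varphi(u)+\varphi(v)\ge0\ \text{ on chords},\qquad \varphi(u)+\varphi(v)\le0\ \text{ on track edges}.\tag{1}$$
Equality holds exactly when the corresponding arcs lie inside strong components. It follows from (1) that
$$\text{if $u$ is adjacent to both ends of a track edge $ww'$, then }\varphi(u)\ge|\varphi(w)|.\tag{2}$$
Call vertices positive, negative or zero according to $\varphi$. A nonzero value of $\varphi$ determines both exponents. We define two kinds of *class*.

- A *split class* of level $p>0$ consists of $R=\varphi^{-1}(p)$ and $L=\varphi^{-1}(-p)$, when both are nonempty. Then $L^o\cup R^i$ and its mirror image are strong components.
- A *zero class* is a set $U$ such that $U^o\cup U^i$ is a strong component. Here put $L=R=U$. These sets partition the zero vertices, and no chord or track edge joins two of them.

In a class $K$, each vertex of $L$ has both a neighbour and a track-neighbour in $R$, and vice versa. Put $V_K=L\cup R$ and $V_K^+=V_K\cup(V_K\pm1)$. Define
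$$H_K=\begin{cases}N(L)\cap N(R)&\text{if $R$ spans no chord},\\ N(L)&\text{otherwise.}\end{cases}$$
For $z\in H_K$, good walks from $z^o$ reach both states of every vertex of $V_K$. In the second case they use a chord inside $R$. Thus (P2) gives three facts.

- **(A)** No vertex of $H_K\pm2$ has a neighbour in $V_K^+$. In particular, $H_K\pm2$ is disjoint from $V_K\cup H_K$.
- **(B)** No vertex of $N(R)$ is at distance two from a vertex of $R$.
- **(C)** If $V_K$ meets $H_{K'}\cup(H_{K'}\pm1)$, then $H_K\pm2$ is disjoint from $V_{K'}$.

For (A), note that $z^o$ reaches $y^o$ by a good walk for every $y\in V_K^+$. For (B), the out-state of any vertex of $N(R)$ reaches all of $R^i$. For (C), $z^o$ reaches the out-state of a vertex of $H_{K'}$, and hence all states of $V_{K'}$.

### Step 2. Discharging

Call a triangle *ordinary* if it has at least two positive vertices. By (1), every other triangle has two vertices in one zero class. Give each triple a charge equal to its number of ordinary triangles.

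For a split class $K$, let $E_K$ be the set of track edges between $L$ and $R$. A triple is *special for $K$* if two of its edges lie in $E_K$ and the third has an end in $H_K$.

Suppose two ordinary triangles in a triple differ in at least two coordinates. Their chords in two such coordinates form an alternating 4-cycle with the two track edges. Equality then holds in (1) around this cycle. The potentials are nonzero because the triangles are ordinary. So the two edges lie in one $E_K$, and the triple is special.

Hence a non-special triple has charge at most two. If its charge is two, its ordinary triangles have the form $uvw,uvw'$, up to the order of coordinates. Here $g=ww'$ is one of its edges, which we call the *base*, and $u,v$ are positive by (2). Write the other edges as $e=\{u,u+s\}$ and $f=\{v,v+s'\}$, with $s,s'\in\{\pm1\}$. This triple pays $1/2$ to each of
$$(e+s,\ f,\ g+s)\qquad\text{and}\qquad(e,\ f+s',\ g+s').$$

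There is no chord between $e+s$ and $g+s$. To see this, assume by reflection that $s=1$, and write $g=\{w,w+1\}$. Property (P1) excludes every possible chord except $u+1\sim w+1$. That chord would create an alternating 4-cycle. Then $e,g$ would lie in one $E_K$ and $v$ would lie in $H_K$, making the payer special.

So every recipient has initial charge zero. For each payment, its edges can be labelled $a,b,c$ so that the following holds.

> **(R)** There is no chord between $a=\{u+s,u+2s\}$ and $c$. The vertex $u$ and an end $v$ of $b$ are positive and adjacent. Both are adjacent to both ends of $c'=c-s$. The payer $(a-s,b,c')$ is not special.

In particular, there is a chord between $b$ and $c$.

*Each triple receives at most two payments.* A payment is determined by the pair of shifted coordinates and the sign $s$. We are done unless two different pairs occur. Label one payment as in (R). As $b,c$ span a chord, the other pair must be $\{a,b\}$. Neither $a,b$ nor $a,c$ span a chord, so every payment has labelling $(a,b,c)$ or $(a,c,b)$.

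Let $v,v^*$ be the positive ends of $b,c$. For a payment labelled $(a,b,c)$, let $x$ be the common vertex of $c$ and $c'$. By (1) and (2),
$$\varphi(v)\ge|\varphi(x)|\ge\varphi(v^*).$$
The other labelling gives $\varphi(v^*)\ge\varphi(v)$, so equality holds. If $x\ne v^*$, then $x\in L$ and $v,v^*\in R$ for a split class. The other end of $c'$ is then adjacent to $v$ and at distance two from $v^*$, contradicting (B). So $x=v^*$, which determines $s$. By symmetry each of the two pairs supplies at most one payment, as required.

After discharging, every non-special triple has charge at most one. Call a triple *empty* if its final charge is zero. It remains to pay for the excess above one on special triples, and for eight units per non-ordinary triangle. We assign each class a weighted *territory* of empty triples for this purpose.

### Step 3. Territories of split classes

Fix a split class of level $p$, drop the subscript $K$, and put $m=|E|$.

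Let $Y$ be the set of track edges outside $E$ with an end in $H$. Such an edge is $\{z,z+s\}$, with $z\in H$ and $\varphi(z+s)<-p$. Let $W$ be the set of the following edges $\{z+s,z+2s\}$, and put $w=|W|$. Then $|Y|\le2w$. Potentials on $V^+$ are at most $p$, so (1) and (A) show that
$$\text{no end of a $W$-edge has a neighbour in }V^+.\tag{3}$$
We write $EEW$ for the triples with two edges in $E$ and one in $W$, in any order, and similarly for other types.

*Case 1: $R$ spans no chord.* Put $A=\varnothing$. Special triples have type $EEY$ and charge at most two, so their total excess is at most $6m^2w$. Take the territory $EEE,EEW,EWW$, with weight one. Its size is
$$m^3+3m^2w+3mw^2\ge6m^2w.$$

*Case 2: $R$ spans a chord.* Now $R\subseteq H$. Put
$$A=\big\{\{z+s,z+2s\}: z\in R,\ \{z,z+s\}\in E\big\}.$$
Each $A$-edge has one end in $L$. By (A), its other end has no neighbour in $V^+$ and lies outside $V$. So $|A|=m$, the sets $E,A,W$ are disjoint, and no chord joins two $A$-edges.

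Since $L$ spans no chord, triples $EEE$ have charge at most four, and triples $EEY$ have charge at most three. The total excess is at most $3m^3+12m^2w$. Take $EAA,EEW,EAW,EWW$ with weight one, and $AAA,AAW$ with weight $1/3$. The total weight is
$$3m^3+9m^2w+3mw^2+\tfrac13m^3+m^2w=3m^3+12m^2w+\tfrac13m(m-3w)^2,$$
which is enough.

*These triples are empty.* They contain no triangles, by (3) and the observations in each case. Suppose one is a recipient, labelled as in (R). By (3), the edges $b,c$ lie both in $W$ or both in $E\cup A$.

If both lie in $W$, then $a\in E$. So $u\in V^+$, and $u\sim v$ contradicts (3).

If both lie in $E\cup A$, then $v\in R$, $b\in E$, and the common vertex $x$ of $c,c'$ lies in $V$. The other end of $c'$ is adjacent to $v$. If $x\in R$, that end lies in $L$ by (1). If $x\in L$, it lies in $R$ by (B), since $x$ has a track-neighbour in $R$. Thus $c'\in E$ and $u\in H$. The payer is special, a contradiction.

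### Step 4. Territories of zero classes

Fix a zero class $U$, with $H=N(U)\supseteq U$. Vertices of $H\setminus U$ are positive. By (1) and (A), $H$ consists of $\beta$ runs of two $U$-vertices and $h$ single positive vertices. These are separated by $\beta+h$ gaps. Each gap has at least two vertices and has negative ends. Let $d$ be the number of gaps with at least three vertices. Define:

- $I$, the $3\beta$ track edges meeting $U$;
- $J$, the other track edges meeting $H\cup(H\pm1)$, so $|J|=\beta+3h+d$;
- $X\subseteq J$, the edges inside two-vertex gaps, so $|X|=\beta+h-d$;
- $X_0\subseteq X$, those whose gap lies between two runs of $U$, so $|X_0|\ge\beta-h-d$.

Take the territory $III,IIJ,IXX,X_0X_0X_0$, with weight one. For $x\ge0$ we have $x^2\ge2\beta x-\beta^2$ and $x^3\ge3\beta^2x-2\beta^3$. So its size is
$$27\beta^3+27\beta^2|J|+9\beta|X|^2+|X_0|^3\ \ge\ 64\beta^3+96\beta^2h+6\beta^2d.$$
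The triangles with at least two vertices in $U$ require at most
$$8\big((2\beta)^3+3(2\beta)^2h\big)=64\beta^3+96\beta^2h.$$

Edges in $I\cup X$ have no positive end, so the territory contains no ordinary triangle. A recipient in it must have $b\in J$ and $a,c\in I$. As $u+s$ is negative, $u+2s\in U$. But $u$ is adjacent to an end of $c$, contradicting (A). So these triples are empty too.

### Step 5. Every triple has total weight at most one

*Two zero classes.* A triple in the territory of $U$ has one of three forms. It has at least two edges meeting $U$; or it has one edge meeting $U$ and two edges with only negative ends; or it consists of three $X_0$-edges. In each case it determines $U$.

*A split class $K$ and a zero class $U$.* Every edge of $E\cup A\cup W$ has a positive end or a positive vertex next to it on the track. No $X_0$-edge does. So a common triple contains an $I$-edge. That edge lies in $A\cup W$, and so equals $\{z+s,z+2s\}$ with $z\in H_K$ and $z+s$ negative. Hence $H_K\pm2$ meets $U$.

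The triple also contains either an $E$-edge, which lies in $I\cup J$, or two $A$-edges, one of which lies in $I\cup X$. In either case $V_K$ meets $H_U\cup(H_U\pm1)$. This contradicts (C).

*Two split classes $K,K'$.* Suppose a common triple has weight one for $K'$, so it contains an $E'$-edge. This edge misses $V_K$ and so lies in $W$. It follows that $p'>p$ and that $V_{K'}$ meets $H_K\pm1$.

The triple has no $E$-edge, since that would give $p>p'$. It therefore has an $A$-edge, which lies in $A'\cup W'$. Write this edge as $\{z'+s,z'+2s\}$, with $z'\in H_{K'}$. Since $\varphi(z'+s)\le-p'<-p$, its end in $L$ is $z'+2s$. This contradicts (C) with $K,K'$ interchanged.

Thus only triples of weight $1/3$ can be shared. Each class claiming such a triple contains two of its six ends, so at most three classes claim it.

The empty triples therefore cover all the remaining charge, and $8\tau\le N^3$. ∎

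**Corollary 11.** For fixed $\varepsilon>0$ and large $n$, every Hamiltonian graph with at least $(1/8+\varepsilon)n^3/6$ triangles has an $(n-1)$-cycle.

*Proof.* Choose the $s_j$ independently and uniformly along a Hamilton cycle. The expected number of ordered triangles in the model is at least $(1/8+\varepsilon)M(M-1)(M-2)T^3$. Put $N=M(T+2)$. For large $T,M$, the model has more than $N^3/8$ ordered triangles with probability at least $\varepsilon/2$. By Lemma 6, some such model has a blow-up.

If there is no $(n-1)$-cycle, this model satisfies (P1) and (P2) by Lemma 9. Join its windows into a cyclic track, inserting two vertices without chords between consecutive windows. Both properties persist, contradicting Proposition 10. ∎

## 6. Shortening a cycle under a degree condition

**Proposition 12.** Fix $\gamma>0$. Let $C$ be an $n$-cycle and $G$ a graph on the same vertices. Suppose $\delta(G)\ge(1/8+\gamma)n$, and all but $o(n)$ vertices lie in at least $\gamma n^2$ triangles of $G$. Assign to each edge $e$ of $C$ a vertex $w(e)\notin e$. For large $n$:

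- (a) $C\cup G$ contains an $(n-2)$-cycle near $C$.
- (b) There is an $(n-1)$-cycle near $C$ whose edges lie in $C\cup G$, with one possible exception: for one edge $e=ab$ of $C$, it may omit $a$ and use the edge joining $b$ to $w(e)$.

*Proof.* Choose a random model, with $T$ large and then $M$ large. With probability at least $1/2$, the following all hold:

1. Every model vertex has at least $(1/8+\gamma/2)MT$ interior neighbours.
2. Every model vertex has two adjacent interior neighbours.
3. For every edge $e$ of $C$ in a sampled window, each of $w(e)\pm1$ is adjacent to an interior vertex of another window.

Indeed, with probability $1-o(1)$ no exceptional vertex is sampled. Given the window concerned, each individual requirement then fails with probability $e^{-\Omega(M)}$. For 1 and 3 use Hoeffding's inequality, and for 2 split the other windows into disjoint pairs. There are only $O(MT)$ requirements.

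Label each successful tuple by the positions of the neighbours in 3, and apply Lemma 6. If (P2) fails, apply Lemma 9 once for (b) and twice for (a). So assume (P2).

**Terminal components.** Let $D^\circ$ be $D$ with the in-states of non-interior vertices deleted. Every state of $D^\circ$ has an outgoing arc. Write its terminal strong components, those with no arc leaving them, as $L_j^o\cup R_j^i$ for $1\le j\le k$.

The $L_j$ are pairwise disjoint, as are the $R_j$. Also $R_j\pm1\subseteq L_j$, and $R_j$ contains all interior neighbours of every vertex of $L_j$. So $R_j$ spans a chord, and
$$|R_j|\ge(1/8+\gamma/2)MT.\tag{4}$$

For $z\in R_j$, good walks from $z^o$ reach both states of every vertex of $L_j\cup R_j$: use the mirror image of the component, and then a chord inside $R_j$. By (P2), $z\pm2\notin L_j\cup R_j$. Thus two vertices of $R_j$ in one window are at distance at least four.

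Vertices of different sets $R_j,R_l$ in one window are at distance at least three. At distance two, the middle vertex would lie in $L_j\cap L_l$. If $z\in R_j$ and $z+1\in R_l$, then $z+1\in L_j$ and $z+2\in L_l$. A good walk would then lead from $z^o$ through $(z+1)^o$ to $(z+2)^i$.

As $3/8>1/3$, (4) gives $k\le2$.

**Steering and closing.** Suppose a path near $C$ has an end adjacent to all copies of some interior vertex. We can *steer* this end to a copy of a vertex of some $L_j$, keeping the other end and the vertex set.

First use Lemma 8(a) to reach a copy of a model vertex $x$. If the component of $x^o$ in $D^\circ$ is not terminal, take a directed path from $x^o$ that leaves it on the last arc. Follow this path with Lemma 8(b), using Lemma 8(a) at the end if its last state is an in-state. We arrive in a later component, so the process terminates.

If one end is a copy of a vertex of $L_j$ and the other is a copy of a vertex of $R_j$, we can *close* the path to a cycle on the same vertices. To do so, follow a walk inside that component with Lemma 8(b).

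**The case $k=1$.** Choose $z\in R_1$ with $z+2$ in its window. Delete a copy of $z+1$, steer the end $z+2$, and close. Doing this once proves (b), and doing it twice proves (a).

**The case $k=2$.** By (4), $R_1\cup R_2$ has density at least $1/4+\gamma$, so two of its vertices are at distance three. After renumbering, some window has consecutive vertices
$$z\in R_1,\qquad a\in L_1,\qquad b\in L_2,\qquad z'\in R_2 .$$
The track edges $za$ and $bz'$ are recurrent.

For (a), delete a copy of $a$, leaving a path with ends $z,b$. Rotate the end $b$ along a closed walk in the second component whose last arc is $(z')^i\to b^o$. The path now ends with a copy of $a$ followed by a copy of $b$. Delete this last vertex and close using the first component.

For (b), fix a stretch of this window, and let $z,a,b,z'$ denote the vertices in its middle copy. Put $w=w(ab)$. If $w\in\{z,z'\}$, the exceptional edge immediately gives the required cycle.

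Otherwise delete an edge of $C$ at $w$. If $w$ lies in the stretch, delete the edge on the side away from $ab$. Read from $w$, the resulting path passes through $z,a,b,z'$ in one of the two directions, and then through a whole outer copy of the window. Protect this stretch and steer the other end, as requirement 3 permits. By symmetry, assume it reaches a copy $x$ of a vertex of $L_1$.

Delete $a$ and add $bw$. If $a$ came before $b$, we have a path from $z$ to $x$. Otherwise we have a path from $z$ to $x$ and a disjoint cycle containing $bz'$. This path contains the outer window copy, and hence another copy of $bz'$, so Lemma 7 merges the two. In either case, close using the first component. ∎

## 7. Proofs of the theorems

Section 2 gives the lower bounds, so we prove the upper bounds.

**Proof of Theorem 3.** Suppose $G$ is Hamiltonian and has at least $(2^{-r}+\varepsilon)\binom nr$ copies of $K_r$. Lovász's form of the Kruskal–Katona theorem [7] says that, for real $x\ge r$, a family of $\binom xr$ sets of size $r$ covers at least $\binom x3$ triples. So $G$ has at least $(1/8+2\varepsilon')n^3/6$ triangles, for some $\varepsilon'>0$.

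Put $\eta=\varepsilon'/3$. Every set of $n'\ge(1-\eta)n$ vertices spans at least $(1/8+\varepsilon')(n')^3/6$ triangles. Applying Corollary 11 repeatedly, to the graph induced on the current cycle, gives all lengths from $(1-\eta)n$ to $n$. Proposition 5(a) gives the rest. ∎

**Passing to a graph.** Let $\mathcal H$ be a Hamiltonian $r$-graph. Following [1], match the hyperedges of a Hamiltonian Berge cycle to its consecutive pairs. Extend this to a maximal matching between hyperedges and pairs that they contain. The matched pairs form a Hamiltonian graph $F$, and every cycle of $F$ lifts to a Berge cycle of the same length.

By maximality, each unmatched hyperedge spans a clique of $F$. So all but $\binom n2=o(n^r)$ hyperedges span cliques. Also, if $\mathcal H$ has more than $\binom n2$ hyperedges, then two of them share a pair and form a Berge 2-cycle.

**Proof of Theorem 1.** If $\mathcal H$ has at least $(2^{-r}+\varepsilon)\binom nr$ hyperedges, then $F$ is pancyclic by Theorem 3. Hence $\mathcal H$ is pancyclic. ∎

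**Proof of Theorem 2.** If $\delta(\mathcal H)=\Omega(n^{r-1})$, then all but $o(n)$ vertices lie in $\Omega(n^{r-1})$ copies of $K_r$ in $F$, and hence in $\Omega(n^2)$ triangles. Proposition 5(b) gives all lengths up to $(1-\eta)n$, for any fixed $\eta>0$. This proves the second assertion.

Now suppose $\delta(\mathcal H)\ge(8^{1-r}+\varepsilon)\binom n{r-1}$, and fix a sufficiently small $\gamma=\gamma(r,\varepsilon)>0$. Let $C$ be any Berge cycle of length $n'\ge(1-\gamma)n$. Let $G$ be the graph of pairs lying in at least $\sqrt n$ hyperedges not used by $C$.

For each vertex $v$, only $O(n^{3/2})=o(n^{r-1})$ hyperedges contain both $v$ and a non-neighbour of $v$. Therefore
$$\binom{d_G(v)}{r-1}\ge\delta(\mathcal H)-o(n^{r-1}),$$
which gives $\delta(G)\ge(1/8+2\gamma)n$. Only $O(n^{5/2})=o(n^r)$ hyperedges fail to span cliques of $G$. So all but $o(n)$ vertices lie in at least $2\gamma n^2$ triangles. These estimates are uniform in $C$, and $G[V(C)]$ satisfies the hypotheses of Proposition 12.

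A cycle near $C$ uses only $O(1)$ new edges of $G$, and these can greedily be assigned distinct hyperedges outside $C$. Thus Proposition 12(a) gives a Berge cycle of length $n'-2$.

When $n'=n$, let $w(e)$ be a third vertex of the hyperedge representing $e$. Proposition 12(b) gives a Berge cycle of length $n-1$, because the exceptional edge can be represented by the hyperedge freed from $ab$.

Descending in steps of two from $n$ and from $n-1$ gives all lengths at least $(1-\gamma)n$. The first paragraph, with $\eta=\gamma$, gives the rest. ∎

## References

1. T. Bailey, Y. Li, R. Luo, *Berge pancyclic hypergraphs*, arXiv:2410.21733.
2. T. Bailey, I. Hollars, Y. Li, R. Luo, *Pancyclicity in hypergraphs with large uniformity*, arXiv:2505.00130.
3. J. A. Bondy, *Pancyclic graphs I*, J. Combin. Theory Ser. B 11 (1971), 80–84.
4. M. Bucić, E. Jahn, A. Pokrovskiy, B. Sudakov, *2-factors with k cycles in Hamiltonian graphs*, arXiv:1905.09729.
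5. P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. 2 (1964), 183–190.
6. A. Kostochka, R. Luo, G. McCourt, *Dirac's Theorem for hamiltonian Berge cycles in uniform hypergraphs*, arXiv:2109.12637.
7. L. Lovász, *Combinatorial Problems and Exercises*, North-Holland, 1979, Problem 13.31.
8. H. Shin, *One extra edge forces Berge pancyclicity*, arXiv:2606.12230.
9. X. Zhan, *Hamiltonian graphs with prescribed minimum degree and no near-spanning cycles*, arXiv:2609.05468.
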